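# Chain transitive homeomorphisms from products of cycles: a short proof and a correction of the Akin–Rautio theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akin and Rautio proved that a compact metric space admits a chain transitive homeomorphism if it is zero-dimensional outside the closure of its isolated points, unless that closure is a nonempty proper clopen set. We give a short, self-contained proof of this theorem and of its extension to null families of homeomorphic isolated components. The homeomorphism is built directly as a product of cycles.

They also state a dichotomy for isolated components of arbitrary homeomorphism types. We show that it is false as stated, and we prove two corrected versions.

## 1. Introduction

Throughout, $(X,d)$ is a nonempty compact metric space and $H(X)$ is its homeomorphism group. An *$\varepsilon$-chain* for $f\in H(X)$ is a sequence $x_0,\dots,x_m$, with $m\ge1$, such that $d(f(x_k),x_{k+1})<\varepsilon$ for $k<m$. We call $f$ *$\varepsilon$-transitive* if there is an $\varepsilon$-chain from any point to any point. It is *chain transitive* if this holds for every $\varepsilon>0$.

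A set is *invariant* if every element of $H(X)$ maps it onto itself. The space is *decomposable* if it has a nonempty proper invariant clopen set. If $f$ preserves a nonempty proper clopen set $U$, then no $\varepsilon$-chain leaves $U$ when $\varepsilon\le d(U,X\setminus U)$. Hence a decomposable space has no $\varepsilon$-transitive homeomorphism for small $\varepsilon$.

A family of sets is *null* if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$. An *isolated component* is a clopen connected component. We write:

- $\operatorname{Iso}(X)$ for the set of isolated points;
- $Q$ for the union of the isolated components;
- $Q_t$ for the union of the isolated components of homeomorphism type $t$;
- $X_1$ for the closure of the union of the components that meet $\overline Q$;
- $Z=X\setminus X_1$.

### Known results

The main existence theorem of Akin and Rautio is the following [1, Theorem 1.1].

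**Theorem 1.** *Suppose that $\overline{\operatorname{Iso}(X)}$ is not a nonempty proper clopen set, and that its complement is empty or zero-dimensional. Then $X$ admits a chain transitive homeomorphism.*

Their most general statement, [1, Theorem 3.16], assumes:

> **(H)** The isolated components form a null family, and $Z$ is empty or zero-dimensional.

Its parts (b) and (c) are parts (i) and (ii) of Theorem 2 below. Its part (a) asserts that, under (H), $X$ is either decomposable or admits a chain transitive homeomorphism. The case where $Q$ is dense is [1, Theorem 1.3]. All references to [1] are to the arXiv version; I have not compared it with the journal text.

The proof in [1] is the only one I know of. It constructs two model systems, one over the gaps of the Cantor set and one a shift, and passes to adjunction spaces using a surjection from the Cantor set. It identifies the resulting spaces with parts of $X$ by Lorch's uniqueness theorem for compactifications and an extension of that theorem. Lifting lemmas then transfer continuity and chain transitivity [1, 3.3–3.12].

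### What is new

We give a direct proof of Theorem 1 and of the following theorem.

**Theorem 2.** *Assume* (H).

1. *(i) If $X_1$ is a nonempty proper clopen set, then $X$ is decomposable.*
2. *(ii) If it is not, and the isolated components are pairwise homeomorphic, then $X$ admits a chain transitive homeomorphism.*
3. *(iii) Suppose the sets $Q_t$ form a null family, as they do if there are finitely many types. Then $X$ admits a chain transitive homeomorphism if and only if it is not decomposable.*
4. *(iv) With no restriction on the types, $X$ admits an $\varepsilon$-transitive homeomorphism for every $\varepsilon>0$ if and only if it is not decomposable.*

One construction inside $X$ (Lemma 4) replaces the model systems, the quotients, the uniqueness theorems and the lifting lemmas. It treats points, continua and Cantor sets alike. Beyond elementary topology, we use only Brouwer's theorem [3]: *every nonempty compact zero-dimensional metric space without isolated points is homeomorphic to the Cantor set.*

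Parts (iii) and (iv) replace the unrestricted dichotomy of [1], which is false.

**Theorem 3.** *There is a compact set $X\subset\mathbb R^2$ whose isolated components form a null family with dense union, which is not decomposable and admits no chain transitive homeomorphism. Thus Theorems 1.3 and 3.16(a) of* [1] *fail as stated.*

The examples in [1, Section 4], of spaces on which every homeomorphism is chain transitive, are a separate subject and are not treated here.

**Credit for ideas.** Treating each type separately, and cutting $Z$ into small Cantor sets, are ideas from [1]. Multiplying cycles along a tree to obtain one cycle goes back to Dénes [6]. Merging cycles in an even round and an odd round is familiar from Alpern's refinement of Lax's approximation theorem [2]. Related permutations of infinite graphs were constructed by Seward [7] and Carrasco-Vargas [4]. The use of $\varepsilon$-chain classes is standard in Conley's theory [5]. No result from these papers is assumed.

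## 2. The construction

Products of maps are compositions, read from right to left. A homeomorphism $g$ is *supported in* a set if it is the identity outside that set. Put $\|g\|=\max_x d(x,g(x))$.

Suppose $g_1,g_2,\dots\in H(X)$ are supported in pairwise disjoint sets and $\|g_k\|\to0$. Then $g_1\cdots g_n$ converges uniformly to the bijection that equals $g_k$ on the $k$th set and is the identity elsewhere. This bijection is continuous, so by compactness it is a homeomorphism. We call it the *product* of the $g_k$.

**Lemma 4.** *Let $K_1,K_2,\dots$ be an infinite null sequence of pairwise disjoint, pairwise homeomorphic, nonempty clopen subsets of $X$, with union $W$. Then some $f\in H(X)$ supported in $W$ is chain transitive on $\overline W$.*

*Proof.* Call the sets $K_i$ *cells*, and pick $x_i\in K_i$.

**Definition of $f$.** Every tail of the sequence $(x_i)$ is totally bounded. So we can cut the positive integers into consecutive nonempty finite intervals $L_0=\{1\},L_1,L_2,\dots$ with the following property: for $k\ge1$, every $x_j$ with $j>\max L_k$ is within $1/k$ of some $x_i$ with $i\in L_k$.

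For each $k\ge0$ and $j\in L_{k+1}$, choose a *parent* $i\in L_k$ minimizing $d(x_i,x_j)$. This partitions $L_k\cup L_{k+1}$ into clusters, each consisting of one element of $L_k$ and its children, if any.

Choose $c_k\in H(X)$ that permutes the cells of each of these clusters cyclically and is the identity elsewhere. This is possible because the cells involved are finitely many disjoint homeomorphic clopen sets. For $k\geq1$,
$$
\|c_k\|\le \frac2k+2\max_{i\in L_k\cup L_{k+1}}\operatorname{diam}K_i\longrightarrow 0 .
$$
The $c_k$ with $k$ even are supported in pairwise disjoint sets, and so are those with $k$ odd. Hence
$$
f=(c_0c_2c_4\cdots)(c_1c_3c_5\cdots)
$$
is a homeomorphism supported in $W$. Let $f_n$ be obtained by deleting the factors $c_k$ with $k\ge n$. Both brackets converge uniformly, so $f_n\to f$ uniformly.

**Each $f_n$ is a single cycle.** Let $W_n$ be the union of the cells indexed by $L_0\cup\dots\cup L_n$. Then $f_n$ is supported in $W_n$. We claim that it permutes the cells of $W_n$ in one cycle.

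This is trivial for $n=0$. For the inductive step, $f_{n+1}=c_nf_n$ if $n$ is even, and $f_{n+1}=f_nc_n$ if $n$ is odd. Each of the disjoint cycles making up $c_n$ shares exactly one cell, the parent, with the cycle of $f_n$. Two cycles with exactly one common element multiply, in either order, to a cycle on their union, since
$$
(p\;u_1\dots u_r)(p\;v_1\dots v_s)=(p\;v_1\dots v_s\;u_1\dots u_r).
$$
Multiplying in the cycles of $c_n$ one at a time proves the claim.

**Chains.** Let $x,y\in\overline W$ and $\varepsilon>0$. Note that $f(x)\in\overline W$. Take $n$ so large that:

- $d(f(z),f_n(z))<\varepsilon/2$ for all $z$;
- $W_n$ contains points $x',y'$ with $d(f(x),x')<\varepsilon/2$ and $d(y',y)<\varepsilon/2$;
- $W_n$ contains a cell $K$ of diameter less than $\varepsilon/2$.

By the claim, there are $r,s\ge1$ such that $f_n^{r}(x')$ and $f_n^{-s}(y')$ both lie in $K$. Thus
$$
x',\ f_n(x'),\ \dots,\ f_n^{r-1}(x'),\ f_n^{-s}(y'),\ \dots,\ f_n^{-1}(y'),\ y
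$$
is an $\varepsilon/2$-chain for $f_n$, and hence an $\varepsilon$-chain for $f$. Putting $x$ in front gives an $\varepsilon$-chain in $\overline W$ from $x$ to $y$. ∎

Taking the cells to be points already shows that every infinite compact metric space with dense isolated points admits a chain transitive homeomorphism [1, Corollary 1.2].

## 3. Proofs of Theorems 1 and 2

Call the nonempty sets among the $Q_t$ and $Z$ the *blocks*. They are pairwise disjoint, open and invariant, and there are countably many of them. A set $U$ *splits* a block $B$ if both $B\cap U$ and $B\setminus U$ are nonempty.

We use two elementary facts.

**(A)** *A clopen set that misses $Q$ lies in $Z$. Hence every nonempty clopen set meets a block.* Indeed, such a set misses $\overline Q$. It therefore misses every component meeting $\overline Q$, and so also the closure $X_1$ of their union.

**(B)** *An open zero-dimensional subset of $X$ is a union of clopen subsets of $X$.* Indeed, it is locally compact, so its points have compact open neighbourhoods.

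Under (H), every nonempty clopen subset of $X$ lying in $Z$ is a Cantor set. This follows from Brouwer's theorem, since $\operatorname{Iso}(X)\subset Q$.

**Lemma 5.** *Assume* (H).

*(a) For each block $B$, some $f_B\in H(X)$ supported in $B$ is chain transitive on $\overline B$.*

*(b) A clopen set is invariant if and only if it splits no block.*

*Proof.* (a) If $B=Q_t$ has infinitely many components, apply Lemma 4 to them.

If $B=Q_t$ has $m<\infty$ components, identify this clopen set with $K\times\mathbb Z/m$, where $K$ is connected, and put $f_B(x,i)=(x,i+1)$. Any two points of $K$ are joined by finite sequences with arbitrarily small steps. By repeating terms, we can give such a sequence any length modulo $m$. So $f_B$ is chain transitive on $B$.

If $B=Z$, fix $z\in Z$ and put $W=Z\setminus\{z\}$. Since $z$ is not isolated, $W$ is noncompact and $\overline W=\overline Z$. By (B), $W$ is a countable union of clopen subsets of $X$, which we may make disjoint. Cut the $n$th of them into finitely many clopen pieces of diameter less than $1/n$. The nonempty pieces form a null family of Cantor sets. There are infinitely many of them because $W$ is noncompact, so Lemma 4 applies.

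(b) Suppose a clopen set $U$ splits no block, and let $h\in H(X)$. Since the blocks are invariant, the clopen set $U\mathbin\triangle h(U)$ meets no block. By (A) it is empty.

Conversely, suppose $U$ splits $B$. Then $B\cap U$ and $B\setminus U$ contain homeomorphic nonempty clopen subsets of $X$: two components if $B=Q_t$, and two Cantor sets if $B=Z$. A homeomorphism that exchanges these sets and fixes all other points does not preserve $U$. ∎

**Proof of Theorem 2.** Part (i) holds because $X_1$ is invariant. The "only if" statements in (iii) and (iv) were noted in the introduction.

For the "if" statements, let $X$ be indecomposable. Given a null family $\mathcal B$ of blocks, let $f$ be the product of the $f_B$ with $B\in\mathcal B$. It is a homeomorphism because $\|f_B\|\le\operatorname{diam}B$. It agrees with $f_B$ on $\overline B$ for each $B\in\mathcal B$, and it fixes all points outside these blocks. So every point has a $\delta$-chain to itself for every $\delta>0$.

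Fix $\varepsilon>0$, and write $x\sim y$ if there are $\varepsilon$-chains from $x$ to $y$ and from $y$ to $x$. This is an equivalence relation, and each $B\in\mathcal B$ lies in one class.

Moreover, $d(x,y)<\varepsilon$ implies $x\sim y$. To see this, take an $(\varepsilon-d(x,y))$-chain from $x$ to $x$, change its last term to $y$, and argue symmetrically for the return chain. Thus each class is at distance at least $\varepsilon$ from its complement, and we obtain:

> $(*)$ If $f$ is not $\varepsilon$-transitive, then some nonempty proper clopen set $U$ with $d(U,X\setminus U)\ge\varepsilon$ splits no member of $\mathcal B$.

(iii) Let $\mathcal B$ consist of all the blocks. By Lemma 5(b), every nonempty proper clopen set splits a block. So $(*)$ shows that $f$ is $\varepsilon$-transitive for every $\varepsilon$.

(iv) For a given $\varepsilon$, only finitely many nonempty proper clopen sets $U$ satisfy $d(U,X\setminus U)\ge\varepsilon$, since each is determined by its intersection with a fixed finite $\varepsilon/2$-dense set. For each such $U$, choose a block that it splits. Let $\mathcal B$ be the finite family of chosen blocks. By $(*)$, $f$ is $\varepsilon$-transitive.

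(ii) The only possible blocks are $Q$ and $Z$, so by (iii) it suffices to show that $X$ is indecomposable. Suppose $X=U\sqcup V$, where $U$ and $V$ are nonempty, clopen and invariant. By (A) and Lemma 5(b), each contains a block, say $Q\subset U$ and $Z\subset V$. By (A) again, $V\subset Z$. Hence $X_1=U$ is a nonempty proper clopen set, contrary to the hypothesis. ∎

**Proof of Theorem 1.** An isolated component with more than one point would miss $\overline{\operatorname{Iso}(X)}$. It would then be a nondegenerate connected subset of a zero-dimensional set, which is impossible. Hence $Q=\operatorname{Iso}(X)$.

By (B) and (A), $X\setminus\overline Q\subset Z$, so $X_1=\overline{\operatorname{Iso}(X)}$. Thus (H) holds and Theorem 2(ii) applies. ∎

The variant [1, Corollary 3.12] replaces $\overline{\operatorname{Iso}(X)}$ by the closure $Y$ of the union of the components that meet it. A nondegenerate isolated component misses $Y$ as well. So if $X\setminus Y$ is empty or zero-dimensional, then $Q=\operatorname{Iso}(X)$ and $Y=X_1$, and Theorem 2 applies again.

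## 4. The counterexample

**Proof of Theorem 3.** For $n\ge1$, let $S_n$ be the star made of $n+2$ segments with a common endpoint. These planar continua are pairwise nonhomeomorphic. Let $t(1),t(2),\dots$ be a sequence of positive integers that takes every positive value infinitely often.

Put $p=(0,0)$ and $q=(2,0)$. Let $D_n$ be the closed disc with centre $(2^{-n},0)$ and radius $2^{-n-2}$. These discs are pairwise disjoint and converge to $p$. Choose a copy $A_n\subset D_n$ of $S_n$ and a copy $B_n\subset D_n+q$ of $S_{t(n)}$. Set
$$
X=\{p,q\}\cup\bigcup_{n\ge1}(A_n\cup B_n).
$$
This space is compact. Its isolated components are the $A_n$ and $B_n$, and they form a null family with dense union. In particular, (H) holds with $Z=\varnothing$.

*The space is indecomposable.* Every neighbourhood of $q$ meets every block. By Lemma 5(b), an invariant clopen set containing $q$ therefore contains the dense set $Q$, and so equals $X$. Taking complements, an invariant clopen set not containing $q$ is empty.

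*No homeomorphism is chain transitive.* Let $f\in H(X)$. It permutes $\{p\}$ and $\{q\}$, the only one-point components. Every neighbourhood of $q$ contains a component homeomorphic to $S_1$, whereas small neighbourhoods of $p$ do not. Hence $f(p)=p$.

By continuity, $f(A_n)$ lies in the unit disc about $p$ for all large $n$. The only component in that disc homeomorphic to $S_n$ is $A_n$, so $f(A_n)=A_n$. Thus $f$ preserves a nonempty proper clopen set and is not chain transitive. ∎

**Where the argument in [1] fails.** The proof of [1, Theorem 3.16(a)] glues together one chain transitive homeomorphism for each type and deduces continuity from the diameter condition. That condition controls the size of the components, but not how far they move. In our example, the map for type $S_n$ must carry $A_n$ to some $B_m$, so the glued map is discontinuous at $p$.

In general, with infinitely many blocks, the glued map is continuous exactly when $\|f_B\|\to0$. Sufficiency was shown in Section 2. Necessity holds because a limit of points from distinct blocks lies in no block and is therefore fixed. Our proof of (iii) uses its extra hypothesis only to ensure $\|f_B\|\to0$. It therefore also covers every case in which the gluing in [1] gives a homeomorphism.
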